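\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{txfonts}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{\bf\Large An Elementary Proof of the $\varphi$-Transform Characterization
of Anisotropic Besov Spaces with Matrix $\mathcal A_\infty$ Weights
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B35, 47A56.\endgraf
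{\it Key words and phrases.} matrix weight, anisotropic Besov space,
$\varphi$-transform, sampling inequality, Bernstein's inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $A$ be an expansive matrix, $p\in(0,\infty)$, and $W$ an
$\mathcal A_{p,\infty}$-matrix weight. Bu, Feng, Xue, Yang, and Yuan recently
proved the $\varphi$-transform characterization of the anisotropic Besov spaces
$\dot B^\alpha_{p,q}(A,W)$ for all $\alpha\in\mathbb R$ and $q\in(0,\infty]$.
In this article, we give a short and self-contained proof of their theorem in
the same generality. The main step is a sampling inequality, which we derive
from Jensen's inequality and from the fact that a band-limited function stays
large near its maximum point. The proof needs no self-improvement of the weight,
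no reducing operators, no dimensions of weights, and no auxiliary function
spaces. It treats all $p$ at once, and the resulting bounds do not depend on the
size of the matrix $W$.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The $\varphi$-transform of Frazier and Jawerth \cite{FJ85,FJ90} turns questions
about Besov spaces into questions about sequences. Bownik \cite{B05} carried it
over to Besov spaces associated with an expansive matrix and a doubling measure,
and Bownik and Ho \cite{BH06} treated weighted anisotropic Triebel--Lizorkin
spaces. For matrix $\mathcal A_p$ weights, the $\varphi$-transform
characterization of Besov spaces is due to Roudenko \cite{R03} and to Frazier and
Roudenko \cite{FR04}. Anisotropic versions for such weights were given by Nielsen
\cite{N25}, Liu and Wang \cite{LW25}, and Bai et al. \cite{BGX26}.

The larger class $\mathcal A_{p,\infty}$ goes back to Nazarov and Treil
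\cite{NT96} and Volberg \cite{V97} and was studied in detail by Bu et al.
\cite{BHYYa}. Isotropic function spaces with these weights were developed in
\cite{BHYYb,BYYZ}. Recently, Bu, Feng, Xue, Yang, and Yuan
\cite[Theorem 2.9]{BFXYY} obtained the $\varphi$-transform characterization of
$\dot B^\alpha_{p,q}(A,W)$ for every expansive matrix $A$ and every
$W\in\mathcal A_{p,\infty}$. They also showed that it can fail for
$W\in\mathcal A_{p+\varepsilon,\infty}$, however small $\varepsilon>0$ is.

The difficult part of their theorem is to bound the samples of a band-limited
function by its $L^p(W)$ quasi-norm, because the hypothesis controls
$W^{-\frac1p}$ only through a logarithmic average. In \cite{BFXYY}, this control
is first improved to the integrability of a small power, by an iterated stopping
time argument on adjacent dyadic systems in a space of homogeneous type. Reducing
operators on different cubes are then compared by means of the upper and lower
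dimensions of the weight. Finally, the function space and the sequence space are
identified with averaging spaces, in which the estimates are carried out. The
isotropic proofs in \cite{BHYYb,BYYZ} also use reducing operators and averaging
spaces, together with a comparison between sequences of local suprema and local
infima.

In this article, we prove \cite[Theorem 2.9]{BFXYY}, restated below as Theorem
\ref{main}, directly from the definitions. Two observations replace the steps
just described.

\begin{itemize}
\item The value of a band-limited function at a point is bounded by an integral
of its \emph{infima} over small balls, taken against a rapidly decreasing kernel
(Lemma \ref{peak}). To see this, one multiplies the function by a band-limited
bump and looks at the maximum point of the product. No weight is involved.

\item An infimum over a ball is exactly what the logarithmic condition controls.
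By Jensen's inequality,
$$
\inf_{y\in B}\int_B\left|W^{\frac1p}(x)\vec g(y)\right|^p\,dx
\le[W]_{\mathcal A_{p,\infty}}\int_B\left|W^{\frac1p}(y)\vec g(y)\right|^p\,dy.
$$
The same application of Jensen's inequality shows that $W$ is doubling
(Proposition \ref{weight}), and no other property of the weight is needed.
\end{itemize}

Several ingredients come from earlier work. The control of band-limited functions
by infima over small cubes is an idea of Frazier and Jawerth
\cite[Appendix A]{FJ90}, who built on Peetre \cite{P75}, and it was applied to
$\mathcal A_{p,\infty}$-matrix weights in \cite{BHYYb}. Lemma \ref{peak} is a
pointwise form of this idea, and the two devices in its proof, band-limited
cut-offs and Bernstein's inequality, are classical (see \cite[Chapter 1]{T83}).
Inequality \eqref{jensen} below is contained in \cite[Proposition 3.8]{BHYYa}, and
it is tested on piecewise defined functions in the proof of
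\cite[Corollary 3.9]{BHYYa}. The reduction to a sampling inequality at one scale,
and the fact that doubling suffices for the inverse transform, are known from
\cite{R03,FR04}. Averaged quasi-norms, which we use in place of reducing
operators, occur in \cite{NT96,V97} and, for Besov spaces with operator-valued
weights, in \cite{HLYY}. Our contribution is the short route from these elementary
facts to the theorem. All the weighted estimates that we use are proved below.
We do not revisit the other results of \cite{BFXYY}, such as the sharp conditions
for almost diagonal operators.

The article is arranged in the following way. Section \ref{spaces} contains the
definitions and the statement of Theorem \ref{main}. Section \ref{weights} gives
the two estimates for the weight, and Section \ref{proof} the proof of the theorem.

We close the introduction by fixing notation. Let $\mathbb N:=\{1,2,\ldots\}$ and
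$\mathbb Z_+:=\mathbb N\cup\{0\}$. We write $X\lesssim Y$ if $X\le CY$ with $C$
independent of the functions, vectors, points, and scales under consideration, and
$X\sim Y$ if $X\lesssim Y\lesssim X$. Vectors carry the Euclidean norm $|\cdot|$
and matrices the operator norm $\|\cdot\|$, and $\fint_E:=|E|^{-1}\int_E$. The
Fourier transform is $\widehat f(\xi):=\int_\rn f(x)e^{-ix\cdot\xi}\,dx$. The
Schwartz space $\mathcal S$ is equipped with the norms
$$
\|h\|_N:=\sup_{x\in\rn}\max_{|\gamma|\le N}(1+|x|)^N|\partial^\gamma h(x)|,
\quad N\in\mathbb N.
$$
Its closed subspace of functions with all moments zero is $\mathcal S_\infty$.
The duals $\mathcal S'$ and $\mathcal S_\infty'$ carry the weak-$*$ topology, and
$\langle f,h\rangle:=f(\overline h)$. Recall that a tempered distribution whose
Fourier transform has compact support is a smooth function, each derivative of
which has at most polynomial growth.

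\section{Matrix-Weighted Anisotropic Besov Spaces}\label{spaces}

In this section, we recall the setting of \cite{BFXYY} and state the theorem.
Fix an \emph{expansive matrix} $A$, that is, a real $n\times n$ matrix all of whose
eigenvalues have modulus greater than $1$, and let $b:=|\det A|$. By
\cite[Lemma 2.2]{B03}, there are an open ellipsoid $\Delta$ centered at the origin
and a number $r\in(1,\infty)$ such that $|\Delta|=1$ and $r\Delta\subset A\Delta$.
We regard $\Delta$ and $r$ as fixed along with $A$. Let $B_k:=A^k\Delta$ and
$\mathcal B:=\{u+B_k:\ u\in\rn,\ k\in\mathbb Z\}$. Then $B_k\subset B_{k+1}$,
$|B_k|=b^k$, and
\begin{equation}\label{balls}
r^k\Delta\subset B_k\quad\text{and}\quad B_{-k}\subset r^{-k}\Delta
\quad\text{for all }k\in\mathbb Z_+.
\end{equation}
The second inclusion gives $\|(A^*)^{-k}\|=\|A^{-k}\|\lesssim r^{-k}$, where $A^*$
is the transpose of $A$. Hence, uniformly for $\xi$ in a compact subset of
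$\rn\setminus\{\mathbf 0\}$,
\begin{equation}\label{escape}
\min\left\{|(A^*)^j\xi|,\ |(A^*)^j\xi|^{-1}\right\}\lesssim r^{-|j|}
\quad\text{for all }j\in\mathbb Z.
\end{equation}

For $j\in\mathbb Z$ and $k\in\mathbb Z^n$, let $Q_{j,k}:=A^{-j}([0,1)^n+k)$. Put
$\mathcal D_j:=\{Q_{j,k}:\ k\in\mathbb Z^n\}$ and
$\mathcal D:=\bigcup_{j\in\mathbb Z}\mathcal D_j$. The cube $Q=Q_{j,k}$ has corner
$x_Q:=A^{-j}k$ and center $c_Q:=A^{-j}[k+(\frac12,\ldots,\frac12)]$. For
$\varphi\in\mathcal S$, let
$$
\varphi_j(x):=b^j\varphi(A^jx),\quad
\varphi_Q(x):=b^{\frac j2}\varphi(A^jx-k),\quad\text{and}\quad
\widetilde\varphi(x):=\overline{\varphi(-x)}.
$$

A \emph{matrix weight} is a locally integrable function $W$ on $\rn$ whose values
are nonnegative definite complex $m\times m$ matrices, invertible almost
everywhere. For $p\in(0,\infty)$, we write
$\|\vec f\|_{L^p(W)}:=\|\,|W^{\frac1p}\vec f|\,\|_{L^p}$.

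\begin{definition}
Let $p\in(0,\infty)$. For a matrix weight $W$ and a ball $B\in\mathcal B$, put
$$
H_B(y):=\fint_B\left\|W^{\frac1p}(x)W^{-\frac1p}(y)\right\|^p\,dx.
$$
We call $W$ an \emph{$\mathcal A_{p,\infty}$-matrix weight} if the positive part of
$\log H_B$ is integrable on $B$ for every $B\in\mathcal B$ and
$$
[W]_{\mathcal A_{p,\infty}}:=\sup_{B\in\mathcal B}
\exp\left(\fint_B\log H_B(y)\,dy\right)<\infty.
$$
\end{definition}

\begin{definition}
Let $\alpha\in\mathbb R$, $p\in(0,\infty)$, $q\in(0,\infty]$, let $W$ be a matrix
weight, and let $\varphi\in\mathcal S$ be such that
\begin{equation}\label{adm}
\supp\widehat\varphi\subset[-\pi,\pi]^n\setminus\{\mathbf 0\}
\quad\text{and}\quad
\sup_{j\in\mathbb Z}\left|\widehat\varphi((A^*)^j\xi)\right|>0
\text{ for all }\xi\neq\mathbf 0.
\end{equation}
The \emph{Besov space}
$\dot B^\alpha_{p,q}(W,\varphi):=\dot B^\alpha_{p,q}(A,W,\varphi)$ consists of all
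$\vec f\in(\mathcal S_\infty')^m$ with
$$
\left\|\vec f\right\|_{\dot B^\alpha_{p,q}(W,\varphi)}
:=\left\|\left\{b^{j\alpha}\left\|\varphi_j*\vec f\right\|_{L^p(W)}
\right\}_{j\in\mathbb Z}\right\|_{\ell^q}<\infty.
$$
The \emph{sequence space} $\dot b^\alpha_{p,q}(W)$ consists of all
$\vec s=\{\vec s_Q\}_{Q\in\mathcal D}$ in $\mathbb C^m$ with
$$
\left\|\vec s\right\|_{\dot b^\alpha_{p,q}(W)}
:=\left\|\left\{b^{j\alpha}\left\|\vec s_j\right\|_{L^p(W)}
\right\}_{j\in\mathbb Z}\right\|_{\ell^q}<\infty,
\quad\text{where}\quad
\vec s_j:=b^{\frac j2}\sum_{Q\in\mathcal D_j}\mathbf 1_Q\vec s_Q.
$$
\end{definition}

Here $(\varphi_j*f)(x):=f(\varphi_j(x-\cdot))$. Extending $f$ to $\mathcal S$ by
the Hahn--Banach theorem, we see that $\varphi_j*f$ is a tempered distribution
whose Fourier transform is supported in $(A^*)^j[-\pi,\pi]^n$. Note also that
$\widetilde\varphi$ satisfies \eqref{adm} whenever $\varphi$ does, since its Fourier
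transform is $\overline{\widehat\varphi}$. The \emph{$\varphi$-transform} and the
\emph{inverse $\varphi$-transform} are given by
$$
S_\varphi\vec f:=\left\{\left\langle\vec f,\varphi_Q\right\rangle\right\}_{Q\in\mathcal D}
\quad\text{and}\quad
T_\psi\vec s:=\sum_{Q\in\mathcal D}\vec s_Q\psi_Q.
$$
We show in Lemma \ref{series} that the last series converges in
$(\mathcal S_\infty')^m$ for every $\vec s\in\dot b^\alpha_{p,q}(W)$ when
$W\in\mathcal A_{p,\infty}$. Apart from its last sentence, the following theorem
is \cite[Theorem 2.9]{BFXYY}.

\begin{theorem}\label{main}
Suppose that $\alpha\in\mathbb R$, $p\in(0,\infty)$, $q\in(0,\infty]$,
$W\in\mathcal A_{p,\infty}$, and both $\varphi,\psi\in\mathcal S$ satisfy \eqref{adm}.
\begin{enumerate}[\rm(i)]
\item $S_\varphi$ is bounded from $\dot B^\alpha_{p,q}(W,\widetilde\varphi)$ to
$\dot b^\alpha_{p,q}(W)$, and $T_\psi$ is bounded from $\dot b^\alpha_{p,q}(W)$ to
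$\dot B^\alpha_{p,q}(W,\varphi)$.

\item $T_\psi\circ S_\varphi$ is the identity on
$\dot B^\alpha_{p,q}(W,\widetilde\varphi)$, provided that
\begin{equation}\label{dual}
\sum_{j\in\mathbb Z}\overline{\widehat\varphi((A^*)^j\xi)}\,
\widehat\psi((A^*)^j\xi)=1\quad\text{for all }\xi\neq\mathbf 0.
\end{equation}

\item Different choices of $\varphi$ give the same space
$\dot B^\alpha_{p,q}(W,\varphi)$, with equivalent quasi-norms.
\end{enumerate}
The bounds in {\rm(i)} and {\rm(iii)} depend on $W$ only through
$[W]_{\mathcal A_{p,\infty}}$ and, in particular, do not depend on $m$.
\end{theorem}

\section{Two Estimates for $\mathcal A_{p,\infty}$-Matrix Weights}\label{weights}

In this section, we prove everything that we need about the weight. For a bounded
set $E\subset\rn$ of positive measure and $\vec z\in\mathbb C^m$, let
$$
\omega_E(\vec z):=\int_E\left|W^{\frac1p}(x)\vec z\right|^p\,dx.
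$$
Since $\|W^{\frac1p}\|^p=\|W\|$ is locally integrable and $W$ is invertible almost
everywhere, $\omega_E$ is continuous, homogeneous of degree $p$, and positive away
from the origin. Thus $\omega_E(\vec z)\sim|\vec z|^p$, with constants depending on
$E$ and $W$.

\begin{proposition}\label{weight}
Let $p\in(0,\infty)$ and $W\in\mathcal A_{p,\infty}$. Put
$D:=(2[W]_{\mathcal A_{p,\infty}})^b$ and $L:=\log_r(2D)$.
\begin{enumerate}[\rm(i)]
\item For any $B\in\mathcal B$ and any continuous $\vec g:\ \rn\to\mathbb C^m$,
\begin{equation}\label{inf}
\inf_{y\in B}\omega_B(\vec g(y))
\le[W]_{\mathcal A_{p,\infty}}\int_B\left|W^{\frac1p}(y)\vec g(y)\right|^p\,dy.
\end{equation}

\item For any $u\in\rn$, $l\in\mathbb Z$, and $\vec z\in\mathbb C^m$,
\begin{equation}\label{tail}
\int_\rn\frac{|W^{\frac1p}(x)\vec z|^p}{(1+|x-u|)^L}\,dx
\le CD^{|l|}\omega_{u+B_l}(\vec z),
\end{equation}
where $C$ depends only on $A$ and $[W]_{\mathcal A_{p,\infty}}$.
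\end{enumerate}
\end{proposition}

\begin{proof}
Let $\vec g:\ B\to\mathbb C^m$ be measurable, with $|\vec g|$ bounded above and
bounded away from $0$. For almost every $y\in B$,
$$
\omega_B(\vec g(y))\le|B|\,H_B(y)\left|W^{\frac1p}(y)\vec g(y)\right|^p.
$$
The logarithm of the left-hand side is bounded, and the logarithm of each factor on
the right has integrable positive part. We average these logarithms over $B$ and
apply Jensen's inequality to the last factor to get
\begin{equation}\label{jensen}
\exp\left(\fint_B\log\omega_B(\vec g(y))\,dy\right)
\le[W]_{\mathcal A_{p,\infty}}\int_B\left|W^{\frac1p}(y)\vec g(y)\right|^p\,dy.
\end{equation}
This gives (i) when $\inf_B|\vec g|>0$. Otherwise the left-hand side of \eqref{inf}
is $0$.

We turn to (ii), where we may assume that $\vec z\neq\vec{\mathbf 0}$. For
$k\in\mathbb Z$, let $B:=u+B_{k+1}$, $E:=u+B_k$, and
$t:=\omega_B(\vec z)/\omega_E(\vec z)\ge1$. Take $\vec g:=t^{\frac1p}\vec z$ on $E$
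and $\vec g:=\vec z$ on $B\setminus E$. As $|E|=|B|/b$, \eqref{jensen} yields
$t^{\frac1b}\omega_B(\vec z)\le2[W]_{\mathcal A_{p,\infty}}\omega_B(\vec z)$.
Hence $1\le t\le D$, that is,
\begin{equation}\label{doubling}
\omega_{u+B_k}(\vec z)\le\omega_{u+B_{k+1}}(\vec z)\le D\,\omega_{u+B_k}(\vec z).
\end{equation}
If $k\in\mathbb Z_+$ and $x\notin u+B_k$, then $|x-u|\gtrsim r^k$ by \eqref{balls}.
Since $r^L=2D$, the left-hand side of \eqref{tail} is therefore at most a constant
multiple of
$$
\omega_{u+B_0}(\vec z)+\sum_{k=0}^\infty(2D)^{-k}\omega_{u+B_{k+1}}(\vec z)
\le(1+2D)\,\omega_{u+B_0}(\vec z)
\le(1+2D)D^{|l|}\omega_{u+B_l}(\vec z).
$$
Proposition \ref{weight} is proved.
\end{proof}

From now on, $D$ and $L$ are as in Proposition \ref{weight}. By \eqref{balls}, there
is $j_0\in\mathbb N$ with $B_{-j_0}\subset(-\frac12,\frac12)^n$. Then
$c_Q+B_{-j-j_0}\subset Q$ for every $Q\in\mathcal D_j$, and \eqref{tail} gives
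\begin{equation}\label{tailQ}
\int_\rn\frac{|W^{\frac1p}(x)\vec z|^p}{(1+|x-c_Q|)^L}\,dx
\lesssim D^{|j|}\omega_Q(\vec z)
\quad\text{for all }j\in\mathbb Z,\ Q\in\mathcal D_j,\text{ and }\vec z\in\mathbb C^m.
\end{equation}

\section{Proof of the $\varphi$-Transform Characterization}\label{proof}

This section has three parts. Subsection \ref{one} contains the estimates at a
single scale, Subsection \ref{conv} checks the convergence of the series involved,
and Subsection \ref{end} sums over the scales.

\subsection{Sampling and Synthesis at One Scale}\label{one}

The next proposition carries all the quantitative content of Theorem \ref{main}.

\begin{proposition}\label{scale}
Let $p\in(0,\infty)$, $W\in\mathcal A_{p,\infty}$, and $j\in\mathbb Z$.
\begin{enumerate}[\rm(i)]
\item If $\vec g\in(\mathcal S')^m$ and
$\supp\widehat{\vec g}\subset(A^*)^j[-\pi,\pi]^n$, then
$$
\sum_{Q\in\mathcal D_j}\omega_Q(\vec g(x_Q))\le C\left\|\vec g\right\|_{L^p(W)}^p.
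$$

\item If $\theta\in\mathcal S$, then, for any $\{\vec s_Q\}_{Q\in\mathcal D_j}$ in
$\mathbb C^m$,
$$
\left\|\sum_{Q\in\mathcal D_j}|\theta_Q|\left|W^{\frac1p}\vec s_Q\right|\right\|_{L^p}
\le C\left\|\vec s_j\right\|_{L^p(W)}.
$$
\end{enumerate}
Here $C$ depends only on $A$, $p$, $[W]_{\mathcal A_{p,\infty}}$, and, in {\rm(ii)},
on $\theta$.
\end{proposition}

Its proof rests on one unweighted lemma.

\begin{lemma}\label{peak}
There is a ball $U=B_{-\nu}$, with $\nu\in\mathbb N$ depending only on $A$, that has
the following property. For any $p,\lambda\in(0,\infty)$, any
$\vec g\in(\mathcal S')^m$ with $\supp\widehat{\vec g}\subset[-\pi,\pi]^n$, and any
$x_0\in\rn$,
$$
|\vec g(x_0)|^p\le C\int_\rn\frac{\inf_{y\in u+U}|\vec g(y)|^p}{(1+|x_0-u|)^\lambda}\,du,
$$
where $C$ depends only on $A$, $p$, and $\lambda$.
\end{lemma}

\begin{proof}
Fix $\eta,\kappa\in\mathcal S$ with $\eta(\mathbf 0)=1$,
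$\supp\widehat\eta\subset[-1,1]^n$, and $\widehat\kappa=1$ on $[-5,5]^n$. By
\eqref{balls}, we can choose $\nu$ so large that $\diam U\le1$ and
$\|\nabla\kappa\|_{L^1}\diam U\le\frac12$.

The function $\vec G:=\eta(\cdot-x_0)\vec g$ belongs to $\mathcal S^m$, so $|\vec G|$
attains its maximum at some point $y_0$. Its Fourier transform is supported in
$[-5,5]^n$. Thus $\vec G=\kappa*\vec G$, which gives Bernstein's inequality
$$
\left|\vec G(y)-\vec G(y_0)\right|
\le\|\nabla\kappa\|_{L^1}|y-y_0|\left|\vec G(y_0)\right|
\quad\text{for all }y\in\rn.
$$
Let $u\in y_0-U$ and $y\in u+U$. The points $y$, $y_0$, and $u$ all lie in $u+U$.
Hence $|\vec G(y)|\ge\frac12|\vec G(y_0)|$ and $|y-u|\le1$, and therefore
$$
|\vec g(x_0)|=\left|\vec G(x_0)\right|\le\left|\vec G(y_0)\right|
\le2|\eta(y-x_0)|\,|\vec g(y)|
\lesssim\frac{|\vec g(y)|}{(1+|x_0-u|)^{\lambda/p}}.
$$
Raise this to the power $p$, take the infimum over $y\in u+U$, and average over
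$u\in y_0-U$. Enlarging the domain of integration to $\rn$ then gives Lemma
\ref{peak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scale}]
Since $A^j$ permutes the balls in $\mathcal B$, we have
$[W(A^{-j}\cdot)]_{\mathcal A_{p,\infty}}=[W]_{\mathcal A_{p,\infty}}$. The change of
variables $x\mapsto A^{-j}x$ thus reduces both statements to the case $j=0$.

To show (i), fix $x\in Q\in\mathcal D_0$. The function
$y\mapsto W^{\frac1p}(x)\vec g(y)$ again has its Fourier transform supported in
$[-\pi,\pi]^n$. We apply Lemma \ref{peak} to it, with $x_0:=x_Q$ and $\lambda:=L$.
As $1+|x_Q-u|\sim1+|x-u|$, this gives
$$
\left|W^{\frac1p}(x)\vec g(x_Q)\right|^p
\lesssim\int_\rn\inf_{y\in u+U}\frac{|W^{\frac1p}(x)\vec g(y)|^p}{(1+|x-u|)^L}\,du.
$$
The integrand is measurable in $(x,u)$, because $\vec g$ is continuous and so $y-u$
may be restricted to a countable dense subset of $U$. Now integrate over $x\in Q$ and
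sum over $Q\in\mathcal D_0$. Using Tonelli's theorem, then \eqref{tail} with
$l=-\nu$, and then \eqref{inf}, we obtain
\begin{align*}
\sum_{Q\in\mathcal D_0}\omega_Q(\vec g(x_Q))
&\lesssim\int_\rn\inf_{y\in u+U}\left[\int_\rn
\frac{|W^{\frac1p}(x)\vec g(y)|^p}{(1+|x-u|)^L}\,dx\right]du
\lesssim\int_\rn\inf_{y\in u+U}\omega_{u+U}(\vec g(y))\,du\\
&\lesssim\int_\rn\int_{u+U}\left|W^{\frac1p}(y)\vec g(y)\right|^p\,dy\,du
=|U|\left\|\vec g\right\|_{L^p(W)}^p.
\end{align*}

To show (ii), note that $|\theta_Q(x)|\lesssim(1+|x-c_Q|)^{-\frac Lp-n-1}$ for
$Q\in\mathcal D_0$ and that $\sum_{Q\in\mathcal D_0}(1+|x-c_Q|)^{-n-1}\lesssim1$.
Consequently,
$$
\left[\sum_{Q\in\mathcal D_0}|\theta_Q(x)|\left|W^{\frac1p}(x)\vec s_Q\right|\right]^p
\lesssim\sup_{Q\in\mathcal D_0}\frac{|W^{\frac1p}(x)\vec s_Q|^p}{(1+|x-c_Q|)^L}
\le\sum_{Q\in\mathcal D_0}\frac{|W^{\frac1p}(x)\vec s_Q|^p}{(1+|x-c_Q|)^L}.
$$
By \eqref{tailQ}, the integral of the right-hand side is at most a constant multiple
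of $\sum_{Q\in\mathcal D_0}\omega_Q(\vec s_Q)=\|\vec s_0\|_{L^p(W)}^p$. This proves
(ii), and with it Proposition \ref{scale}.
\end{proof}

\subsection{Convergence of the Expansions}\label{conv}

We next verify that $T_\psi$ is well defined and inverts $S_\varphi$. Part (ii) below
is the reproducing formula of \cite[Lemma 2.8]{BH06}; we include its proof because it
comes from the same computation as part (i). The constants in this subsection may
depend on $W$ and $m$, but they play no role in the bounds of Theorem \ref{main}.

\begin{lemma}\label{series}
Let $\alpha$, $p$, $q$, $W$, $\varphi$, and $\psi$ be as in Theorem \ref{main}.
\begin{enumerate}[\rm(i)]
\item There is $N\in\mathbb N$ such that, for any $\vec s\in\dot b^\alpha_{p,q}(W)$
and $h\in\mathcal S_\infty$,
$$
\sum_{Q\in\mathcal D}\left|\vec s_Q\right||\langle\psi_Q,h\rangle|
\lesssim\left\|\vec s\right\|_{\dot b^\alpha_{p,q}(W)}\|h\|_N.
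$$
In particular, the series $T_\psi\vec s$ converges unconditionally in
$(\mathcal S_\infty')^m$.

\item If \eqref{dual} holds, then
$f=\sum_{Q\in\mathcal D}\langle f,\varphi_Q\rangle\psi_Q$ in $\mathcal S_\infty'$ for
any $f\in\mathcal S_\infty'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q=Q_{j,k}$, let $\Lambda_Q:=2^{|j|}(1+|k|)$, so that
$\sum_{Q\in\mathcal D}\Lambda_Q^{-n-1}<\infty$. For $h\in\mathcal S_\infty$,
Plancherel's theorem gives
\begin{equation}\label{coef}
\langle h,\psi_Q\rangle=\frac{b^{j/2}}{(2\pi)^n}\int_\rn F_j(\xi)e^{ik\cdot\xi}\,d\xi,
\quad\text{where}\quad
F_j(\xi):=\widehat h((A^*)^j\xi)\,\overline{\widehat\psi(\xi)}.
\end{equation}
Every derivative of $\widehat h$ vanishes to infinite order at the origin and
decreases rapidly at infinity. Hence, by the chain rule and by \eqref{escape} on
$\supp\widehat\psi$, for any multi-index $\gamma$ and any $K\in\mathbb N$ there is
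$N\in\mathbb N$ with
$$
\|\partial^\gamma F_j\|_{L^\infty}
\lesssim\left(1+\|A^j\|\right)^{|\gamma|}r^{-K|j|}\|h\|_N.
$$
Since $K$ is arbitrary, integration by parts in \eqref{coef} shows that, for any
$M\in\mathbb N$, there is $N\in\mathbb N$ with
\begin{equation}\label{decay}
|\langle h,\psi_Q\rangle|\lesssim\Lambda_Q^{-M}\|h\|_N
\quad\text{for all }Q\in\mathcal D\text{ and }h\in\mathcal S_\infty.
\end{equation}

For $x\in\Delta$, we have $1+|x-c_Q|\lesssim1+|c_Q|$. Thus, by \eqref{tailQ},
$$
\left|\vec s_Q\right|^p\lesssim\omega_\Delta(\vec s_Q)
\lesssim(1+|c_Q|)^LD^{|j|}\omega_Q(\vec s_Q)
\le(1+|c_Q|)^LD^{|j|}b^{-jp(\alpha+\frac12)}
\left\|\vec s\right\|_{\dot b^\alpha_{p,q}(W)}^p.
$$
As $|c_Q|\lesssim\|A^{-j}\|(1+|k|)$, the coefficient on the right grows at most like a
fixed power of $\Lambda_Q$. Together with \eqref{decay}, this proves (i).

Each norm $\|\varphi_Q\|_N$ also grows at most like a power of $\Lambda_Q$. By
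\eqref{decay}, the series $\sum_{Q\in\mathcal D}\langle h,\psi_Q\rangle\varphi_Q$
therefore converges absolutely in $\mathcal S_\infty$. Both $F_j$ and
$\widehat\varphi$ are supported in $[-\pi,\pi]^n$ and, by \eqref{coef}, the Fourier
series of $F_j$ on this cube is
$\sum_{k\in\mathbb Z^n}b^{-j/2}\langle h,\psi_{Q_{j,k}}\rangle e^{-ik\cdot\xi}$. Since
$\widehat{\varphi_Q}((A^*)^j\xi)=b^{-j/2}e^{-ik\cdot\xi}\widehat\varphi(\xi)$, it
follows that
$$
\sum_{Q\in\mathcal D_j}\langle h,\psi_Q\rangle\widehat{\varphi_Q}(\xi)
=\left(F_j\widehat\varphi\right)\left((A^*)^{-j}\xi\right)
=\widehat h(\xi)\,\overline{\widehat\psi((A^*)^{-j}\xi)}\,
\widehat\varphi((A^*)^{-j}\xi).
$$
Summing over $j$ and using \eqref{dual}, we get
$h=\sum_{Q\in\mathcal D}\langle h,\psi_Q\rangle\varphi_Q$ in $\mathcal S_\infty$.
Pairing with $f$ gives
$\langle f,h\rangle=\sum_{Q\in\mathcal D}\langle f,\varphi_Q\rangle\langle\psi_Q,h\rangle$,
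which is (ii). Lemma \ref{series} is proved.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

It remains to sum the estimates of Proposition \ref{scale} over the scales.

\begin{proof}[Proof of Theorem \ref{main}]
We start with (i). For $Q\in\mathcal D_j$, we have
$b^{j/2}\langle\vec f,\varphi_Q\rangle=(\widetilde\varphi_j*\vec f)(x_Q)$. Hence
Proposition \ref{scale}(i) gives
$$
\left\|\left(S_\varphi\vec f\right)_j\right\|_{L^p(W)}^p
=\sum_{Q\in\mathcal D_j}\omega_Q\left(\left(\widetilde\varphi_j*\vec f\right)(x_Q)\right)
\lesssim\left\|\widetilde\varphi_j*\vec f\right\|_{L^p(W)}^p
$$
uniformly in $j\in\mathbb Z$, and so $S_\varphi$ is bounded.

By \eqref{escape}, there is $l\in\mathbb N$ such that $\theta^{(i)}:=\varphi_i*\psi$
vanishes whenever $|i|>l$. A change of variables shows that
$\varphi_j*\psi_Q=(\theta^{(i)})_Q$ for $Q\in\mathcal D_{j-i}$. Thus, by Lemma
\ref{series}(i), for any $\vec s\in\dot b^\alpha_{p,q}(W)$,
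$$
\varphi_j*T_\psi\vec s
=\sum_{|i|\le l}\sum_{Q\in\mathcal D_{j-i}}\vec s_Q\left(\theta^{(i)}\right)_Q,
$$
with absolute convergence at every point. Proposition \ref{scale}(ii) now yields
$$
b^{j\alpha}\left\|\varphi_j*T_\psi\vec s\right\|_{L^p(W)}
\lesssim\sum_{|i|\le l}b^{(j-i)\alpha}\left\|\vec s_{j-i}\right\|_{L^p(W)}.
$$
Taking the $\ell^q$ quasi-norm in $j$, we find that $T_\psi$ is bounded.

Part (ii) is Lemma \ref{series}(ii), applied to each component of $\vec f$.

For (iii), let both $\varphi,\phi\in\mathcal S$ satisfy \eqref{adm}. By
\eqref{escape}, the sum
$\Phi(\xi):=\sum_{j\in\mathbb Z}|\widehat\varphi((A^*)^j\xi)|^2$ is locally finite on
$\rn\setminus\{\mathbf 0\}$. There it is smooth, positive, and invariant under $A^*$.
Define $\psi\in\mathcal S$ by $\widehat\psi:=\overline{\widehat\varphi}/\Phi$, with the
value $0$ at the origin. Then $\psi$ satisfies \eqref{adm}, and the pair
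$(\widetilde\varphi,\psi)$ satisfies \eqref{dual}. By (ii) and (i), for any
$\vec f\in\dot B^\alpha_{p,q}(W,\varphi)$,
$$
\left\|\vec f\right\|_{\dot B^\alpha_{p,q}(W,\phi)}
=\left\|T_\psi S_{\widetilde\varphi}\vec f\right\|_{\dot B^\alpha_{p,q}(W,\phi)}
\lesssim\left\|S_{\widetilde\varphi}\vec f\right\|_{\dot b^\alpha_{p,q}(W)}
\lesssim\left\|\vec f\right\|_{\dot B^\alpha_{p,q}(W,\varphi)}.
$$
Exchanging $\varphi$ and $\phi$ gives (iii).

The weight enters these bounds only through the constants of Proposition \ref{scale}.
This gives the last assertion, and Theorem \ref{main} is proved.
\end{proof}

\begin{remark}
We used the hypothesis $W\in\mathcal A_{p,\infty}$ only to obtain \eqref{inf} and
\eqref{doubling}, and both inequalities are preserved when $W$ is replaced by
$W(A^{-j}\cdot)$. Hence (i), (ii), and (iii) of Theorem \ref{main} hold for every
matrix weight that satisfies these two inequalities with some constants. When $m=1$,
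\eqref{inf} holds with constant $1$ for every weight. The same proof therefore also
covers all scalar doubling weights, a case due to Bownik \cite{B05}.
\end{remark}

\end{document}
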